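# Optimal accuracy of the Floquet description of a quantum system with modulated periodic driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately a quantum system with modulated periodic driving can be described by a phase-independent effective Hamiltonian and a micromotion operator. Both operators are constructed without any expansion, from a linear boundary-value problem in imaginary slow time, and the neglected term is given by an exact formula. The construction applies whenever the spectral width $W$ is below the driving frequency $\omega$, and the known high-frequency expansion is its asymptotic series. For envelopes of bandwidth $\Omega$, the error is at most of order $\omega e^{-(\omega/\Omega)\mathcal E}$, where $\mathcal E$ is an explicit combination of complete elliptic integrals depending only on $W/\omega$. We also find the exponents for analytic envelopes and for Gevrey envelopes, which include pulses of finite duration. The bounds do not depend on the number of levels or on the carrier waveform. All three exponents are optimal. A spin in an oscillating magnetic field shows that no micromotion which keeps the Floquet bands distinguishable can improve them.

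## I. Introduction

Periodic driving is widely used to engineer quantum systems [1]. At high frequency, the evolution separates into a slow part, generated by an effective Hamiltonian, and a rapid micromotion [2]. In an experiment the drive is also ramped and shaped. Novičenko, Anisimovas and Juzeliūnas [3] extended the separation to this situation and expanded both operators to second order in the inverse frequency. Later work treated a class of strong drives [4] and generated higher orders by flow equations [5].

These expansions are formal, and the separation cannot in general be exact. If the micromotion is trivial before and after a pulse, the separation makes the outcome independent of the carrier phase. Reference [5] points out this difficulty and asks when such a description is possible.

Rigorous results exist in neighboring settings. Error bounds are known for periodic drives [6] and for several families of aperiodic drives [7]. Averaging over one fast phase is exponentially accurate for analytic systems [8], and continuous averaging relates the exponent to a domain in complex time [9]. In those results the frequency is large compared with the coupling strengths. Exponential adiabatic theorems [10,11] bound transitions across a spectral gap, and the Dykhne and Keldysh formulas [12] give the exponents of particular models. To our knowledge, the best accuracy attainable by the description of Ref. [3] has not been determined for any class of envelopes.

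Here we determine it for band-limited, analytic and Gevrey envelopes, at every ratio $W/\omega<1$. The result is Eq. (5). The upper bounds come from a nonperturbative construction with an exact remainder. The lower bounds apply to every admissible choice of the two operators, whether or not it comes from an expansion. The analytic exponent is the one suggested by Refs. [9,11]. The band-limited exponent solves an extremal problem over all systems of given spectral width and bandwidth.

The method combines several older ideas. Imaginary slow time appears in continuous averaging [9], which is akin to the Toda flow of Ref. [5]. Toda flows are solved by matrix factorization [13], and the corresponding factorization of loops [15] solves a boundary-value problem of gauge theory on a disk [14]. We also use indefinite quadratic forms to separate growing from decaying solutions [16], and almost analytic extensions of smooth functions [17].

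Section II formulates the problem and states the result. Section III constructs the operators and bounds the error. Section IV proves optimality using a driven spin, and Sec. V discusses the scope of the results. Four appendixes contain the longer proofs.

## II. Problem formulation and background material

### A. Hamiltonian and extended space

We set $\hbar=1$. Let $H(\theta,t)$ be a smooth Hermitian operator on a finite-dimensional space $\mathscr H$, with period $2\pi$ in $\theta$. The propagator obeys

$$i\partial_tU_\theta(t,t_0)=H(\omega t+\theta,t)\,U_\theta(t,t_0),\qquad U_\theta(t_0,t_0)=1. \tag{1}$$

Fourier components are defined by $X(\theta)=\sum_nX^{(n)}e^{in\theta}$. The extended space $\mathscr L$ consists of the periodic $\mathscr H$-valued functions of $\theta$ with the mean-square norm [18]. Operator-valued functions of $\theta$ act on it by multiplication. We write $N=-i\partial_\theta$, and denote by $\Pi$ and $Q=1-\Pi$ the projectors onto the harmonics $n\ge0$ and $n<0$.

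### B. Error of a Floquet factorization

A periodic unitary operator $M(\theta,t)$ transforms the Hamiltonian into

$$F=M^\dagger HM-M^\dagger\mathcal DM,\qquad \mathcal D=i\partial_t+i\omega\partial_\theta . \tag{2}$$

Write $F=H_{\rm eff}(t)+R(\theta,t)$ with $H_{\rm eff}=F^{(0)}$, and let $U_{\rm eff}$ be the propagator of $H_{\rm eff}$. If $\|R\|\le\varepsilon$, Duhamel's formula gives, for all $\theta,t,t_0$,

$$\big\|U_\theta(t,t_0)-M(\omega t+\theta,t)\,U_{\rm eff}(t,t_0)\,M^\dagger(\omega t_0+\theta,t_0)\big\|\le\varepsilon|t-t_0| . \tag{3}$$

We call any pair $(M,H_{\rm eff})$ obeying Eq. (3) a factorization with error $\varepsilon$.

Some restriction on $M$ is necessary. Otherwise the choice $M=U_{\theta-\omega t}(t,0)$, $H_{\rm eff}=0$ hides the whole evolution in the micromotion. We call a factorization *admissible* if, at all times,

$$\|QM\Pi\|\le\rho,\qquad \|\Pi MQ\|\le\rho, \tag{4}$$

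for a fixed $\rho<1/\sqrt2$. This says that the dressed Floquet bands $n\geq0$ make an angle below $45^\circ$ with the bare ones. Every $M$ within distance $\rho$ of a $\theta$-independent unitary qualifies. In particular, so does each fixed truncation of the expansion of Ref. [3] at high frequency.

### C. Classes of envelopes and the optimal error

Fix $W<\omega$ and put

$$k=W/\omega,\qquad g=\omega-W .$$

Fix also any $\rho$ with $5/(12-2k)\le\rho^2<1/2$. We consider three classes of Hamiltonians, each containing systems of every finite dimension. Continuations to complex $t$ are assumed smooth in all variables.

* **Band-limited, $\mathcal B(\Omega)$.** Here $\|H\|\le W/2$, and the spectrum of $t\mapsto H(\theta,t)$ lies in $[-\Omega,\Omega]$. Equivalently, $H$ is entire of exponential type at most $\Omega$ in $t$, with this bound on the real axis.
* **Analytic, $\mathcal A(\tau)$.** Here $H$ is holomorphic in $t$, with $\|H\|\le W/2$, in the strip $|\mathrm{Im}\,t|\le\tau$.
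* **Gevrey, $\mathcal G_s(\tau)$ with $s>1$.** Here $\|\partial_t^rH\|\le (W/2)(r!)^s\tau^{-r}$ for all $r\ge0$.

The optimal error $\varepsilon_*$ of a class is the supremum, over its Hamiltonians, of the infimum of $\varepsilon$ over admissible factorizations.

**Main result.** As $\Omega\to0$ or $\tau\to\infty$,

$$\ln\frac{\omega}{\varepsilon_*}=
\begin{cases}
[\mathcal E(k)+o(1)]\,\omega/\Omega & \text{for }\mathcal B(\Omega),\\[2pt]
g\tau+O(\ln\omega\tau) & \text{for }\mathcal A(\tau),\\[2pt]
[s+o(1)]\,(g\tau)^{1/s} & \text{for }\mathcal G_s(\tau),
\end{cases} \tag{5}$$

where

$$\mathcal E(k)=\int_0^{\ln(1/k)}\!\sqrt{1+k^2-2k\cosh\lambda}\;d\lambda=(1+k^2)\,\mathbf K(k')-2\,\mathbf E(k'). \tag{6}$$

Here $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $k'=\sqrt{1-k^2}$. The second form follows by symmetrizing the integral in $\lambda$, substituting $ke^\lambda=1-k'^2\sin^2\phi$, and integrating by parts. For small $k$ one has $\mathcal E\simeq\ln(4/k)-2$. Near $k=1$ one has $\mathcal E\simeq\pi(1-k)^2/4$.

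## III. Temporal evolution beyond the high-frequency expansion

### A. Micromotion from a boundary-value problem

We extend $H$ to an auxiliary interval $0\le y\le Y$ in one of two ways:

$$H(\theta,t,y)=H(\theta,t-iy)\qquad\text{or}\qquad H(\theta,t,y)=\sum_{j=0}^{r-1}\frac{(-iy)^j}{j!}\,\partial_t^jH(\theta,t). \tag{7}$$

The first is used for holomorphic envelopes. The second, with $r\ge2$, is available for all smooth ones. Our only assumption is that, for a continuous function $h$ and all $\theta,t$,

$$\|H(\theta,t,y)\|\le h(y),\qquad \delta(y):=\omega-2h(y)>0 . \tag{8}$$

Let $L=\partial_y-i\omega\partial_\theta$. Appendix A constructs a smooth invertible matrix $G(\theta,t,y)$ such that

$$LG=-HG,\qquad G|_{y=0}\ \text{is unitary},\qquad G^{\pm1}|_{y=Y}\ \text{have no negative harmonics}. \tag{9}$$

We define the micromotion by $M=G|_{y=0}$, and $H_{\rm eff}$ by Eq. (2).

The time $t$ is only a parameter in Eq. (9). With the second extension, $M(\theta,t)$ is therefore determined by $H$ and its first $r-1$ slow-time derivatives at that instant. The construction gives $M=1$ whenever these are independent of $\theta$, as they are outside a pulse.

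### B. Exact remainder

Extend Eq. (2) to $y>0$ by $F=G^{-1}(HG-\mathcal DG)$. Using $LG=-HG$ and $LG^{-1}=G^{-1}H$, one finds

$$LF=G^{-1}(\bar\partial H)\,G,\qquad \bar\partial=L+\mathcal D=\partial_y+i\partial_t . \tag{10}$$

On the harmonic $e^{-im\theta}$, the operator $L$ acts as $\partial_y-m\omega$. At $y=Y$, the term $G^{-1}\mathcal DG$ has no negative harmonics. Integrating Eq. (10) thus gives, for $m\ge1$,

$$R^{(-m)}=e^{-m\omega Y}\big[G^{-1}HG\big]^{(-m)}_{y=Y}-\int_0^Ye^{-m\omega y}\big[G^{-1}(\bar\partial H)G\big]^{(-m)}dy . \tag{11}$$

Since $F$ is Hermitian at $y=0$, the remaining components are $R^{(m)}=R^{(-m)\dagger}$. For the first extension, $\bar\partial H=0$. For the second,

$$\bar\partial H=\frac{i(-iy)^{r-1}}{(r-1)!}\,\partial_t^rH .$$

### C. Estimate of the remainder

We need to control the growth of $G$ and $G^{-1}$ with $y$. Consider any solution in $\mathscr L$ of

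$$\partial_y\psi=-(\Lambda+H)\psi,\qquad\Lambda=\omega(N+\tfrac12). \tag{12}$$

Put $\psi_+=\Pi\psi$, $\psi_-=Q\psi$ and $q=\|\psi_+\|^2-\|\psi_-\|^2$. Then

$$-\partial_yq=2\langle\psi,|\Lambda|\psi\rangle+2\,\mathrm{Re}\langle\psi_+-\psi_-,H\psi\rangle .$$

Since $|\Lambda|\ge\omega/2$, it follows that

$$-\partial_yq\ge\delta\|\psi\|^2,\qquad -\partial_yq\ge\Delta|q|, \tag{13}$$

with $\Delta=\delta$.

The second inequality can be strengthened. Write $H=A+iB$ with $A,B$ Hermitian. Suppose that $\|A\|\le a(y)$ and $\|B\|\le b(y)$, and take $h=a+b$. We have

$$\mathrm{Re}\langle\psi_+-\psi_-,H\psi\rangle=\langle\psi_+,A\psi_+\rangle-\langle\psi_-,A\psi_-\rangle-2\,\mathrm{Im}\langle\psi_+,B\psi_-\rangle .$$

Consequently,

$$-\partial_yq\ge(\omega-2a)\|\psi\|^2-4b\|\psi_+\|\|\psi_-\|
=\frac{\delta}{2}\big(\|\psi_+\|+\|\psi_-\|\big)^2+\frac{\delta+4b}{2}\big(\|\psi_+\|-\|\psi_-\|\big)^2 .$$

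By the inequality of arithmetic and geometric means, Eq. (13) then holds with

$$\Delta=\sqrt{\delta(\delta+4b)}=\sqrt{(\omega-2a)^2-4b^2}. \tag{14}$$

For either choice of $\Delta$, define $\Gamma(y)=\int_0^y\Delta\,dy'$.

Now take $\psi=e^{-\omega y/2}Gv$ for a unit vector $v\in\mathscr H$. It solves Eq. (12), with $\|\psi(0)\|=1$ and $\psi_-(Y)=0$. Hence $q(0)\le1$ and $q(Y)=\|\psi(Y)\|^2\ge0$. As $q$ is nonincreasing, it is nonnegative throughout, and Eq. (13) gives $q(y)\le e^{-\Gamma(y)}$. Therefore

$$\|\psi(Y)\|^2\le e^{-\Gamma(Y)},\qquad\int_y^Y\delta\,\|\psi\|^2\,dy'\le e^{-\Gamma(y)} . \tag{15}$$

The inverse transpose $G^{-T}$ solves Eq. (9) with $H$ replaced by $-H^T$, which has the same bounds $h,a,b$. So Eq. (15) also holds for $\chi=e^{-\omega y/2}G^{-T}\tilde v$, with $\tilde v$ any unit vector. For any matrix function $X(\theta)$, the Cauchy–Schwarz inequality gives

$$\big|\tilde v^T[G^{-1}XG]^{(-m)}v\big|\le e^{\omega y}\,\|\chi\|\,\|\psi\|\,\sup_\theta\|X\| .$$

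We insert this into Eq. (11), sum over $m$ at fixed $v,\tilde v$, and double the result to include the positive harmonics. For the holomorphic extension this proves Eq. (3) with

$$\boxed{\ \varepsilon=\frac{2h(Y)\,e^{-\Gamma(Y)}}{1-e^{-\omega Y}}\ } \tag{16}$$

For the second extension, take $h$ constant and $\Delta=\delta$, and let $\mu_r=\sup\|\partial_t^rH\|$. Since $1/(1-e^{-x})\le1+1/x$, the integral in Eq. (11) contributes at most

$$\int_0^Yw(y)\big(\|\psi\|^2+\|\chi\|^2\big)dy,\qquad w(y)=\frac{\mu_r\,y^{r-1}}{(r-1)!}\Big(1+\frac1{\omega y}\Big).$$

The weight $w$ is nondecreasing. Writing it as $w(0)+\int_0^y w'$ and using the second bound in Eq. (15), we obtain

$$\int_0^Yw\|\psi\|^2dy\le\int_0^\infty we^{-\delta y}dy\le\frac{2\mu_r}{\delta^r},$$

and likewise for $\chi$. In this case Eq. (3) holds with

$$\boxed{\ \varepsilon=\frac{2h\,e^{-\delta Y}}{1-e^{-\omega Y}}+\frac{4\mu_r}{\delta^r}\ } \tag{17}$$

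Neither bound involves the dimension of $\mathscr H$ or any derivative with respect to $\theta$.

### D. Admissibility and the high-frequency limit

Appendix B shows that $M$ satisfies Eq. (4) with $\rho^2=5/(12-2k)$, provided that

$$Y\ge1/\omega,\qquad\delta(y)\ge g/2\quad\text{for }y\le1/\omega . \tag{18}$$

These conditions hold in all three applications below once $\Omega$ is small or $\tau$ is large.

The operators also reproduce the expansion of Ref. [3] to every order. Fix a bounded holomorphic $H$ and a value of $Y$, and let $\omega\to\infty$. Let $M_p$ be the micromotion of Ref. [3] with its generator truncated at order $\omega^{-p}$. Let $H_{[p]}$ be the corresponding effective Hamiltonian through order $\omega^{-(p-1)}$. Appendix C shows that

$$M=M_p\,u+O(\omega^{-p-1}),\qquad H_{\rm eff}=u^{-1}H_{[p]}u-iu^{-1}\dot u+O(\omega^{-p}). \tag{19}$$

The first estimate is in mean square over $\theta$. The matrix $u(t)$ is independent of $\theta$ and unitary up to $O(\omega^{-p-1})$. It represents the freedom to change the physical basis, which is already noted in Ref. [3].

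### E. Upper bounds for the three classes

*Analytic envelopes.* Taking $h=W/2$ and $Y=\tau$ in Eq. (16) gives

$$\varepsilon=\frac{We^{-g\tau}}{1-e^{-\omega\tau}} . \tag{20}$$

*Band-limited envelopes.* We use two classical inequalities [19]. Suppose $f$ is entire of exponential type at most $\Omega$, and is real with $|f|\le C$ on the real axis. Then $|f'|\le C\Omega$ on that axis (Bernstein), and $|f(t+iy)|\le C\cosh\Omega y$ (Duffin and Schaeffer). Applying the second inequality to $f'$ and integrating over $y$ also gives $|\mathrm{Im}f(t+iy)|\le C\sinh\Omega|y|$.

For $f=\langle v,H(\theta,\cdot)v\rangle$, these inequalities allow the choice

$$a=\tfrac12W\cosh\Omega y,\qquad b=\tfrac12W\sinh\Omega y .$$

Then $\delta=\omega-We^{\Omega y}$ is positive for $y<y_*=\Omega^{-1}\ln(1/k)$, and Eq. (14) becomes

$$\Delta=\omega\sqrt{1+k^2-2k\cosh\Omega y}.$$

As $Y\to y_*$, we have $\Gamma(Y)\to(\omega/\Omega)\mathcal E(k)$, while $2h(Y)<\omega$. For $Y$ close enough to $y_*$, Eq. (16) therefore gives Eq. (3) with

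$$\varepsilon=\frac{2\omega}{1-k^{\omega/\Omega}}\;e^{-(\omega/\Omega)\mathcal E(k)} . \tag{21}$$

This bound holds for every $\Omega>0$.

*Gevrey envelopes.* Use the second extension with $r=\lfloor(g\tau)^{1/s}\rfloor$ and $Y=s\tau r^{1-s}$. We may take

$$h=\frac W2\sum_{j=0}^{r-1}s^j\Big(\frac{j!}{r^j}\Big)^{s-1}.$$

Each term with $j\ge1$ tends to zero as $r\to\infty$. It is also bounded by $(e\sqrt j)^{s-1}(se^{1-s})^j$, which is summable because $se^{1-s}<1$. Hence $h\to W/2$ and $\delta\to g$. Since $r^s\le g\tau$,

$$\delta Y\ge sr-o(r),\qquad \frac{\mu_r}{\delta^r}\le\frac W2\Big(\frac{r!}{r^r}\Big)^se^{o(r)}=\omega\, e^{-sr+o(r)} .$$

Equation (17) now gives $\varepsilon\le\omega\exp\{-[s-o(1)](g\tau)^{1/s}\}$.

This proves the three upper bounds on $\varepsilon_*$ in Eq. (5).

## IV. Spin in an oscillating magnetic field

Consider first the example of Ref. [3], a spin $1/2$ in a field $\mathbf B(t)\cos(\omega t+\theta)$ whose direction rotates at frequency $\Omega$. It belongs to $\mathcal B(\Omega)$ with $W=g_FB$. Take $g_FB=\Omega$, as in that work, and $\omega=10\,\Omega$. Then $\mathcal E(0.1)\approx1.70$, and Eq. (21) bounds the error of our factorization after ten rotations by $10^{-4}$.

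We now choose fields that make the error as large as possible.

### A. Spin flips limit every factorization

Suppose that at some time $t_f$,

$$\langle\downarrow|U_\theta(t_f,0)|\uparrow\rangle=\beta e^{-i\theta},$$

with $\beta$ independent of $\theta$. In $\mathscr L$, take $f_0=|\uparrow\rangle$ and $f_1=e^{-i\theta}|\downarrow\rangle$. These lie in the ranges of $\Pi$ and $Q$, respectively, and $\langle f_1,U_\theta f_0\rangle=\beta$.

For an admissible factorization, let $M_0$ and $M_1$ be the initial and final micromotion operators in Eq. (3). Shifting $\theta$ does not affect Eq. (4). Thus

$$\|QM_0^\dagger f_0\|=\sin\alpha_0,\qquad\|\Pi M_1^\dagger f_1\|=\sin\alpha_1,$$

with $0\le\alpha_0,\alpha_1\le\arcsin\rho<\pi/4$. Since $U_{\rm eff}$ commutes with $\Pi$,

$$|\langle M_1^\dagger f_1,U_{\rm eff}M_0^\dagger f_0\rangle|\le\sin(\alpha_0+\alpha_1)\le2\rho\sqrt{1-\rho^2}<1 .$$

Equation (3) therefore requires

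$$\varepsilon\ge\frac{|\beta|-2\rho\sqrt{1-\rho^2}}{t_f}. \tag{22}$$

### B. Analytic and Gevrey envelopes

Let $Z(\theta)=e^{i\theta\sigma_z/2}$, and consider

$$H=-\frac{\omega_0}2\sigma_z+\eta\,Z(\theta-\nu t)\,\sigma_x\,Z^\dagger(\theta-\nu t),\qquad\nu=\omega-\omega_0 . \tag{23}$$

Its propagator is $U_\theta(t,0)=Z(\theta+\omega_0t)\,e^{-i\eta t\sigma_x}Z^\dagger(\theta)$. Hence $|\beta|=1$ at $t_f=\pi/(2\eta)$.

For large $\tau$, choose

$$\omega_0=W-2/\tau,\qquad\eta=\tau^{-1}\exp[-s(\nu\tau)^{1/s}],$$

so that $\nu\tau=g\tau+2$. For $s=1$, the norm of $H$ in the strip is at most $\omega_0/2+\eta e^{\nu\tau}=W/2$, so $H\in\mathcal A(\tau)$.

For $s>1$, we have $\|H\|\le W/2$ on the real axis. The inequality $x^r/r!\le e^x$, with $x=(\nu\tau)^{1/s}$, gives for $r\ge1$

$$\|\partial_t^rH\|=\eta\nu^r\le(r!)^s\tau^{-r-1}.$$

Thus $H\in\mathcal G_s(\tau)$ when $W\tau\ge2$.

In both cases Eq. (22) gives $\varepsilon_*\ge c\eta$, with $c>0$ depending only on $\rho$. This completes the last two lines of Eq. (5).

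### C. Band-limited envelopes

The preceding example uses an envelope frequency close to $g$, which $\mathcal B(\Omega)$ does not allow. Instead, we transfer the field slowly between a static component and a circularly polarized one:

$$H=\frac W2\Big[\cos(\Omega t)\,\sigma_z+\sin(\Omega t)\,Z(\theta)\sigma_xZ^\dagger(\theta)\Big]. \tag{24}$$

This Hamiltonian has norm $W/2$ and belongs to $\mathcal B(\Omega)$. Its propagator is $U_\theta(t,0)=Z(\omega t+\theta)V(t)Z^\dagger(\theta)$, where $V$ is generated by

$$\tilde H(t)=\tfrac12\big[(\omega+W\cos\Omega t)\,\sigma_z+W\sin(\Omega t)\,\sigma_x\big]. \tag{25}$$

At the complex time $t=\pi/\Omega-iy$, the level splitting of $\tilde H$ equals the function $\Delta(y)$ of Sec. III E. This suggests that the model saturates Eq. (21).

Appendix D proves that it does. For each small $\Omega$ there is a resonant value $\Omega'\le\Omega$, with $\omega/\Omega'=\omega/\Omega+O(1)$, at which

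$$|V_{\downarrow\uparrow}(t_f)|=1-o(1)\quad\text{for some}\quad t_f\le\omega^{-1}e^{[\mathcal E(k)+o(1)]\omega/\Omega}. \tag{26}$$

Since $\mathcal B(\Omega')\subset\mathcal B(\Omega)$, Eq. (22) gives the remaining lower bound. This completes the proof of Eq. (5).

## V. Concluding remarks

We have replaced the formal expansion of Ref. [3] by operators defined at finite frequency, with the exact remainder (11) and the explicit bounds (16) and (17). The resulting exponents are optimal in three classes of envelopes, and in each class a single spin attains them.

The results give a quantitative answer to the question about pulses raised in Ref. [5]. For a Gevrey pulse of duration $t_p$, the micromotion equals the identity before and after the pulse. Propagators with different carrier phases then differ by at most $2\varepsilon t_p$, with $\varepsilon$ given by Eq. (17).

The drive need not be weak, since only $W<\omega$ is required. This cannot be relaxed to any $W>\omega$. In that range Eq. (23), with $\nu=0$ and $\eta=(W-\omega)/2$, flips the spin without any modulation.

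There are two limitations. First, the upper and lower bounds match in the exponent, and we have not determined the optimal prefactors. Second, $W$ is the full spectral width. The bounds are uniform in size for a single particle on a lattice with bounded hopping and potential. For interacting systems, $W$ grows with the volume, and volume-independent estimates would require locality arguments such as those of Ref. [6].

## Appendix A: Solution of the boundary-value problem

For $v\in\mathscr H$, we first solve Eq. (12) with

$$\Pi\psi(0)=v,\qquad Q\psi(Y)=0 .$$

Let $\mathsf G$ be the inverse of $\partial_y+\Lambda$ with the corresponding homogeneous conditions. It integrates the harmonics $n\ge0$ forward from $0$, and the harmonics $n<0$ backward from $Y$. On the $n$th harmonic it is a compact integral operator of norm at most $(\omega|n+\frac12|)^{-1}$. Hence $\mathsf G$ is compact on $L^2([0,Y];\mathscr L)$ and gains one derivative in $\theta$. The problem becomes

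$$(1+\mathsf GH)\psi=e^{-\omega y/2}v .$$

Every solution is smooth. Repeated use of this equation gives all $\theta$ derivatives, and Eq. (12) then gives the $y$ derivatives.

For $v=0$, the boundary conditions imply $q(0)\le0\le q(Y)$, so Eq. (13) forces $\psi=0$. By the Fredholm alternative, $1+\mathsf GH$ is invertible. The same argument works with any Sobolev norm in $\theta$, so the solution also depends smoothly on $t$.

Define $G_0v=e^{\omega y/2}\psi$. Then $LG_0=-HG_0$. At $y=0$, the matrix $G_0$ equals $1$ plus negative harmonics. At $y=Y$ it has no negative harmonics.

Solving the same problem for $-H^T$ and transposing gives $\tilde G$, with $L\tilde G=\tilde GH$ and the same boundary properties. Thus $L(\tilde GG_0)=0$, and the $n$th harmonic of $\tilde GG_0$ is proportional to $e^{-n\omega y}$. The negative harmonics vanish at $Y$. The positive ones vanish at $0$, where the zeroth harmonic is $1$. Therefore $\tilde GG_0=1$, so $G_0$ is invertible and its inverse has no negative harmonics at $Y$.

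We now use Theorem 8.1.1 of Ref. [15]. It states that every smooth loop of invertible matrices factors uniquely as $M(\theta)\Phi(e^{i\theta})$, where $M$ is unitary with $M(0)=1$, and $\Phi$ extends to an invertible holomorphic function in the unit disk. The factors depend smoothly on the loop.

Apply this theorem to $G_0|_{y=0}$. Then move a $\theta$-independent unitary between the factors so that $\Phi$ is positive definite at the center of the disk. Since $L$ annihilates holomorphic functions of $e^{i\theta-\omega y}$, the matrix

$$G=G_0\,\Phi(e^{i\theta-\omega y},t)^{-1}$$

satisfies all of Eq. (9).

If the extension of $H$ at time $t$ does not depend on $\theta$, neither does $G_0$. Then $G_0|_{y=0}=1$, and hence $M=1$.

## Appendix B: Admissibility of the micromotion

Let $f(z)$ be an $\mathscr H$-valued polynomial, and put $\psi=e^{-\omega y/2}Gf(e^{i\theta-\omega y})$. This solves Eq. (12), with $\psi(0)=Mf$ and $\psi_-(Y)=0$. As before, $q\ge0$. Since $h<\omega/2$,

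$$\partial_y\|\psi_-\|^2\ge\omega\|\psi_-\|^2-2h\|\psi_-\|\|\psi\|\ge-\frac\omega4\|\psi\|^2 .$$

Integrate from $0$ to $y$, and average over $0\le y\le1/\omega$. Equations (13) and (18) then give

$$\|\psi_-(0)\|^2\le\frac{5\omega}4\int_0^{1/\omega}\|\psi\|^2dy\le\frac{5\,q(0)}{2(1-k)} .$$

Substituting $q(0)=\|f\|^2-2\|\psi_-(0)\|^2$ yields $\|QM\Pi\|^2\le5/(12-2k)$.

The same bound holds for $M^{-T}$, which is the complex conjugate of $M$. Conjugation reverses the harmonics. After shifting them by one, we obtain the bound on $\|\Pi MQ\|$.

## Appendix C: Recovery of the high-frequency expansion

In this appendix constants may depend on $H$, $t$, $Y$ and $p$, but not on $\omega$. We take $h$ constant, so that $\delta=\omega-O(1)$.

The generator of $M_p$ is a polynomial in the Fourier components of $H$ and their slow-time derivatives. It therefore continues holomorphically to $t-iy$. The recursion of Ref. [3] cancels the oscillating terms order by order, so that for $0\le y\le Y$,

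$$F_p:=M_p^{-1}(HM_p-\mathcal DM_p)=H_{[p]}+O(\omega^{-p}).$$

Holomorphy gives $LM_p=-\mathcal DM_p$. Hence $X=M_p^{-1}G$ obeys $LX=-F_pX$.

Let $\xi=Xv$ for a unit vector $v$. Since $H_{[p]}$ is bounded and commutes with $Q$,

$$\partial_y\|Q\xi\|\ge(\omega-C)\|Q\xi\|-C\omega^{-p}\|\xi\| .$$

Also $\|\xi\|\le Ce^{\omega y/2}\|\psi\|$, with $\psi$ as in Eq. (15). Integration and the Cauchy–Schwarz inequality give

$$\|Q\xi(0)\|\le Ce^{-(\omega/2-C)Y}+C\omega^{-p}\int_0^Ye^{-(\omega/2-C)y}\|\psi\|\,dy=O(\omega^{-p-1}).$$

The same argument applies to $X^{-T}$, and bounds the positive harmonics of the unitary matrix $X|_{y=0}$. Thus $X|_{y=0}=u+O(\omega^{-p-1})$ in mean square, where $u=X^{(0)}|_{y=0}$. This is the first part of Eq. (19).

At $y=0$ we also have $\mathcal DX=F_pX-XF$. Average this over $\theta$, and use the fact that $R$ is exponentially small by Eq. (16). The result is

$$i\dot u=H_{[p]}u-uH_{\rm eff}+O(\omega^{-p}),$$

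which is the second part.

## Appendix D: Multiphoton resonance of the spin

We prove Eq. (26) in units where $\omega=1$ and $W=k$. Let $T=2\pi/\Omega$.

### 1. Location of a resonance

The Hamiltonian (25) is real, has a gap of at least $1-k$, and is diagonal at $t=0$ and $t=T$. Its field does not wind around the origin. The adiabatic theorem [20] gives

$$V(T)=e^{-i(c_k/\Omega)\sigma_z}+O(\Omega),\qquad c_k=\frac12\int_0^{2\pi}\sqrt{1+k^2+2k\cos x}\,dx .$$

For small $\Omega$, the continuous function $\mathrm{Im}\,V_{\uparrow\uparrow}(T)$ therefore has a zero in every interval of $1/\Omega$ of length $2\pi/c_k$. Choose such a zero as $\Omega'$, and drop the prime.

Since $V(T)\in SU(2)$, it then has the form

$$V(T)=\pm e^{-i\vartheta\,\mathbf n\cdot\boldsymbol\sigma},\qquad\mathbf n\perp\mathbf e_z,\qquad0\le\vartheta=O(\Omega).$$

Thus $|V_{\downarrow\uparrow}(jT)|=|\sin j\vartheta|$ for integer $j$. Equation (26) follows with $j=\lfloor\pi/(2\vartheta)\rfloor$, once we show that

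$$d:=2\vartheta/T\ge e^{-[\mathcal E(k)+o(1)]/\Omega}. \tag{D1}$$

We bound this splitting by a Wronskian argument, in the spirit of Ref. [21].

### 2. Recurrence for the Floquet states

There are two orthonormal Floquet solutions with quasienergies $E$ and $E+d$. Rotate the spin basis so that $(\sigma_z,\sigma_x)\to(\sigma_x,\sigma_y)$. Write the first solution as $e^{-iEt}\sum_n(u_n,v_n)^Te^{in\Omega t}$. With $x_n=2(E-n\Omega)$, the Schrödinger equation becomes

$$x_nu_n=v_n+kv_{n+1},\qquad x_nv_n=u_n+ku_{n-1}. \tag{D2}$$

The coefficients $(\tilde u_n,\tilde v_n)$ of the second solution obey the same equations with $x_n+2d$ in place of $x_n$. The two sequences are orthonormal in $\ell^2$.

For $\mathbf z_n=(u_{n-1},v_n)^T$, Eq. (D2) reads

$$\mathbf z_{n+1}=\mathsf T(x_n)\mathbf z_n,\qquad\mathsf T(x)=\begin{pmatrix}-k&x\\-x&(x^2-1)/k\end{pmatrix}.$$

This matrix has determinant $1$ and trace $(x^2-1-k^2)/k$. Denote its spectral radius by $e^{\lambda(x)}$. Then $\lambda=0$ for $1-k\le|x|\le1+k$. For $|x|<1-k$, we have $x^2=1+k^2-2k\cosh\lambda$. Exchanging the roles of $x$ and $\lambda$ in the integral gives

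$$\int_{-1-k}^{1+k}\lambda(x)\,dx=2\,\mathcal E(k). \tag{D3}$$

Fix $\kappa>0$ and consider the window $|x_n|\le1+k+\kappa$, enlarged by one index at each end. It contains $O(1/\Omega)$ indices. Let $\mathcal N\ge1$ be the largest norm of a product of consecutive transfer matrices in the window. The inverse of such a product has the same norm, because the determinant is $1$.

The Cayley–Hamilton theorem gives $\|\mathsf T(x)^m\|\le Cme^{m\lambda(x)}$, uniformly in the window. Split a product into blocks of fixed length $m$. For small $\Omega$, continuity bounds the norm of each block by $2Cme^{m\lambda(x)}$, where $x$ is any point of that block. The spacing of the $x_n$ is $2\Omega$. Letting first $\Omega\to0$ and then $m\to\infty$, we obtain

$$\limsup_{\Omega\to0}\,\Omega\ln\mathcal N\le\frac12\int_{|x|\le1+k+\kappa}\lambda(x)\,dx . \tag{D4}$$

### 3. Lower bound on the splitting

Any normalized combination $\varphi$ of the two sequences satisfies Eq. (D2) up to an error of $\ell^2$ norm at most $2d$. The operator on the right-hand side of Eq. (D2) has norm at most $1+k$. Therefore

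$$\sum_nx_n^2|\varphi_n|^2\le(1+k+2d)^2 .$$

Since $d\to0$, a fraction of the weight of $\varphi$ bounded below by a positive constant lies in the window. Hence there is an index in the window at which

$$|\mathbf z_n[\varphi]|\ge c\sqrt\Omega . \tag{D5}$$

Here and below, $c$ and $C$ depend only on $k$ and $\kappa$.

Let $S_n$ be the matrix with columns $\mathbf z_n$ and $\tilde{\mathbf z}_n$. The two recurrences give

$$k(\det S_{n+1}-\det S_n)=2d\,(u_n\tilde u_n+v_n\tilde v_n).$$

Summing from $-\infty$ yields $|\det S_n|\le2d/k$.

Choose an index $n_0$ at which the first solution obeys Eq. (D5). The larger singular value of $S_{n_0}$ is at least $c\sqrt\Omega$, so the smaller one is at most $Cd/\sqrt\Omega$. Thus some normalized combination $\varphi$ has

$$|\mathbf z_{n_0}[\varphi]|\le Cd/\sqrt\Omega .$$

Throughout the window, this combination obeys $\mathbf z_{n+1}=\mathsf T(x_n)\mathbf z_n+O(d)$. Propagating from $n_0$ in both directions gives $|\mathbf z_n[\varphi]|\le Cd\,\mathcal N/\Omega$. Comparison with Eq. (D5) shows that

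$$d\ge c\,\Omega^{3/2}/\mathcal N .$$

We now use Eq. (D4), let $\kappa\to0$, and apply Eq. (D3). This proves Eq. (D1), and with it Eq. (26).
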